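\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\res}{\upharpoonright}
\newcommand{\RS}{{\rm RS}}
\newcommand{\fin}{\leq_{\rm fin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Infinite dual Ramsey theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Solecki's dual Ramsey theorem for finite trees to infinite trees. Our theorem applies to Souslin measurable colorings and to every finitely branching tree without leaves. It contains the Carlson--Simpson theorem and Milliken's theorem for such colorings. We deduce the exact big Ramsey degrees of rigid surjections from the infinite $k$-ary tree onto finite trees.
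\end{abstract}

\maketitle

\section{Introduction}

The dual Ramsey theorem of Graham and Rothschild \cite{GR} and the Ramsey theorems for trees of Deuber \cite{De} and Leeb both have infinite counterparts. For the former, it is the theorem of Carlson and Simpson \cite{CS} on partitions of $\omega$. For the latter, it is Milliken's theorem \cite{Mi} on strong subtrees, which rests on the Halpern--L\"auchli theorem \cite{HL}.

The two finite results were unified by Solecki \cite{So} in a Ramsey theorem for rigid surjections between finite ordered trees. Later, Todorcevic and Tyros \cite{TT2} proved a finite Graham--Rothschild theorem for words indexed by homogeneous trees, with variables arranged along skew subtrees, and Junge \cite{Ju} found the Ramsey degrees in a self-dual variant of Solecki's setting. The closest infinite result known to us is the disjoint union theorem of \cite{TT1}. There one colors single subsets of a level product of trees, rather than tree-indexed families of sets.

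Here we unify the two infinite results. Our main theorem concerns rigid surjections onto infinite strong subtrees of an arbitrary finitely branching tree without leaves; no homogeneity and no bound on the branching is assumed. It yields a theorem on all rigid surjections, in Solecki's sense, from $k^{<\omega}$ onto finite or infinite trees. For a finite target, the resulting number of colors is the least possible, and Solecki's theorem follows. We also show that two natural strengthenings of the main theorem are false. The proof gives no numerical bounds in the finite case.

Section~\ref{S:thm} contains the statements, their relation to earlier theorems, and the counterexamples. In Section~\ref{S:tools}, we recall the abstract Ellentuck theorem and prove a form of the Hales--Jewett theorem. The main theorem is proved in Section~\ref{S:proof}, the central step being the induction in Section~\ref{Su:ind}. In Section~\ref{S:all}, we pass to arbitrary rigid surjections.

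\section{The theorems and their context}\label{S:thm}

\subsection{Trees and rigid surjections}

A {\em tree} is a partial order $(T,\sqsubseteq)$ with a least element $o$, the root, in which the predecessors of each node form a finite chain and each node has finitely many immediate successors. Trees may be infinite. We write $|t|$ for the number of strict predecessors of $t$, $T(n)$ for $\{t\mid |t|=n\}$, and $t^-$ for the immediate predecessor of $t\neq o$. A tree is {\em ordered} if the immediate successors of each node are linearly ordered; this induces the lexicographic order $\leq_T$. An {\em embedding} of ordered trees is an injection preserving the root, meets, and the lexicographic order.

Following \cite{So}, we call $f\colon T\to S$ a {\em rigid surjection} if there is an embedding $e\colon S\to T$ with $f\circ e={\rm id}_S$ and $e(f(t))\sqsubseteq t$ for all $t\in T$. Then $e(v)$ is the least element of $f^{-1}(v)$. We call $e=e_f$ the {\em injection} of $f$, and we let $\RS(T,S)$ be the set of all such $f$. Rigid surjections are closed under composition, with $e_{f\circ g}=e_g\circ e_f$. Each embedding $e$ is the injection of the rigid surjection that equals $e^{-1}$ on the range of $e$ and $o$ elsewhere; we call it the {\em trivial} one.

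Sets of functions carry the topology of pointwise convergence. Note that if $f'\in\RS(T,S)$ agrees with $f$ on the predecessors of $e_f(v)$, including $e_f(v)$, then $e_{f'}(v)=e_f(v)$. Colorings always have finitely many colors. A coloring is {\em Souslin measurable} if its classes lie in the least $\sigma$-algebra containing the open sets and closed under the Souslin operation. This covers Borel colorings and colorings with analytic classes.

\subsection{The main theorem}

A {\em retraction} of $T$ is a function $\rho\colon T\to T$ with $\rho\circ\rho=\rho$ and $\rho(t)\sqsubseteq t$ for all $t$. Let $R_\rho$ be its range. The {\em levels of $\rho$} are the numbers $|t|$, $t\in R_\rho$, listed as $0=\ell_0(\rho)<\ell_1(\rho)<\cdots$. Put $R_\rho(n)=R_\rho\cap T(\ell_n(\rho))$.

A rigid surjection $f$ is determined, up to an isomorphism of its target, by the retraction $e_f\circ f$, and every retraction whose range is closed under meets arises in this way. The equation $\sigma\circ\rho=\sigma$ says that $\sigma$ factors through $\rho$. It implies $R_\sigma\subseteq R_\rho$, since $\sigma(t)=t$ gives $t=\sigma(\rho(t))\sqsubseteq\rho(t)\sqsubseteq t$.

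\begin{definition}
A retraction $\rho$ with infinitely many levels is {\em strong} if
\begin{enumerate}
\item[(S1)] $R_\rho$ is a strong subtree, that is, for all $n$, each node of $R_\rho(n+1)$ lies above a node of $R_\rho(n)$, and each immediate successor in $T$ of a node of $R_\rho(n)$ lies below exactly one node of $R_\rho(n+1)$;
\item[(S2)] $\rho(t)=o$ whenever $t\notin R_\rho$ and $|t|$ is a level of $\rho$.
\end{enumerate}
\end{definition}

Let ${\mathcal S}_n(T)$ consist of the strong retractions that are the identity on $T(0)\cup\dots\cup T(n)$. So ${\mathcal S}_0(T)$ is the set of all strong retractions.

\begin{theorem}\label{T:main}
Let $T$ be a tree without leaves, and let $n\geq 0$. For each Souslin measurable coloring of ${\mathcal S}_n(T)$, there is $\rho\in{\mathcal S}_n(T)$ such that
\[
\{\sigma\in{\mathcal S}_n(T)\mid \sigma\circ\rho=\sigma\}
\]
is monochromatic.
\end{theorem}

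\subsection{Arbitrary rigid surjections}

Fix $k\geq 1$. Let $K=k^{<\omega}$, and let $\prec$ order $K$ first by length and then lexicographically. The {\em type} of an embedding $e\colon S\to K$ consists of the linear order on $S$ pulled back from $\prec$ and of the function ${\rm dir}\colon S\setminus\{o\}\to k$ defined by
\[
e(v^-)^\frown{\rm dir}(v)\sqsubseteq e(v).
\]
The type of $f\in\RS(K,S)$ is the type of $e_f$.

Every embedding $e\colon K\to K$ satisfies $e(t)^\frown i\sqsubseteq e(t^\frown i)$. Call $g\in\RS(K,K)$ {\em increasing} if $e_g$ preserves $\prec$. For such $g$, the types of $f$ and $f\circ g$ are equal.

\begin{theorem}\label{T:all}
Let $S$ be an ordered tree in which each node has at most $k$ immediate successors.
\begin{enumerate}
\item[(i)] For each type $\theta$ and each Souslin measurable coloring of $\RS(K,S)$, there is an increasing $g\in\RS(K,K)$ such that $\{f\circ g\mid f\in\RS(K,S)\text{ of type }\theta\}$ is monochromatic.
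\item[(ii)] If $S$ is finite, then for each coloring of $\RS(K,S)$ whose classes have the Baire property, there is an increasing $g\in\RS(K,K)$ such that the color of $f\circ g$ depends only on the type of $f\in\RS(K,S)$.
\end{enumerate}
\end{theorem}

No two types can be merged in (ii), as the next lemma shows.

\begin{lemma}\label{L:real}
Let $S$ be finite. Let $\theta$ consist of a linear extension of $\sqsubseteq_S$ and a function ${\rm dir}\colon S\setminus\{o\}\to k$ that is strictly increasing on the immediate successors of each node. For every $g\in\RS(K,K)$, there is an embedding $e\colon S\to K$ such that $e_g\circ e$ has type $\theta$ and its values have distinct lengths.
\end{lemma}

\begin{proof}
Put $e(o)=o$ and go through $S$ in the given linear order. Choose $e(v)$ above $e(v^-)^\frown{\rm dir}(v)$ and so long that $e_g(e(v))$ is longer than all earlier values of $e_g\circ e$.
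\end{proof}

Thus the types of a finite $S$ are exactly the pairs in the lemma. Let $d(v)$ be the number of immediate successors of $v$, and let $h(v)=|\{w\mid v\sqsubseteq w\}|$. The tree $S$ has $|S|!/\prod_v h(v)$ linear extensions \cite[Section 5.1.4]{Kn}. Since coloring by type is continuous, we obtain the exact big Ramsey degrees.

\begin{corollary}
Let $S$ be as in Theorem~\ref{T:all}(ii). The least number $t$ such that every Baire measurable coloring of $\RS(K,S)$ takes at most $t$ colors on $\RS(K,S)\circ g$, for some $g\in\RS(K,K)$, is
\[
|S|!\,\prod_{v\in S}\frac{1}{h(v)}\binom{k}{d(v)}.
\]
\end{corollary}

\subsection{Earlier theorems as consequences}

For $T=\omega$, strong retractions are partitions of $\omega$ into infinitely many blocks, and $\sigma\circ\rho=\sigma$ means that $\sigma$ is coarser than $\rho$. So Theorem~\ref{T:main} becomes the Carlson--Simpson theorem for Souslin measurable colorings. Next, add a new root below a tree, or below finitely many trees, and color retractions according to their ranges. This gives Milliken's theorem for Souslin measurable colorings. We now derive the main theorem of \cite{So}.

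\begin{corollary}[Solecki]
Let $b>0$, and let $S,T$ be finite ordered trees. There is a finite ordered tree $U$ such that for each $b$-coloring of $\RS(U,S)$, there is $g_0\in\RS(U,T)$ with $\RS(T,S)\circ g_0$ monochromatic.
\end{corollary}

\begin{proof}
We may assume $|S|\leq|T|$. By Ramsey's theorem, fix $k$ such that each $b$-coloring of the $|S|$-element subsets of $k$ has a homogeneous set of size $|T|$. Suppose that, for each $N\geq1$, a coloring $c_N$ shows that $U=k^{<N}$ fails.

As in \cite{So}, form $S^+$ and $T^+$ by giving the root a new last immediate successor, $s^+$ and $t^+$, respectively. For $f\in\RS(K,S^+)$, let $N=|e_f(s^+)|$. Put $c(f)=c_N(f\res k^{<N})$ if $e_f[S]\subseteq k^{<N}$, and give $f$ the first color otherwise. The coloring $c$ is continuous. Let $g$ be given for it by Theorem~\ref{T:all}(ii).

Call a type {\em lexicographic} if its linear order is the lexicographic one and ${\rm dir}$ is strictly increasing in this order. The lexicographic types of $S^+$ correspond to the $|S|$-element subsets of $k$. So there is $H\subseteq k$ of size $|T|$ such that $c(f\circ g)$ is the same for all $f$ of lexicographic type with ${\rm dir}$ taking values in $H$. Apply Lemma~\ref{L:real} to the lexicographic type of $T^+$ given by $H$, obtaining $e\colon T^+\to K$. Let $h\in\RS(K,T^+)$ have injection $e$. Put $N=|e_g(e(t^+))|$ and $g_0=(h\circ g)\res k^{<N}$. Then $g_0\in\RS(k^{<N},T)$.

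Extend $f\in\RS(T,S)$ to $f^+\in\RS(T^+,S^+)$ by $f^+(t^+)=s^+$, and let $d=e_{f^+}$. The direction of $v$ under $e\circ d$ is the direction under $e$ of the immediate successor $v'$ of $d(v^-)$ lying below $d(v)$. The map $v\mapsto v'$ is strictly increasing in the lexicographic orders. Hence $f^+\circ h$ has lexicographic type with directions in $H$. Therefore $c_N(f\circ g_0)=c(f^+\circ h\circ g)$ does not depend on $f$, a contradiction.
\end{proof}

This proof uses no result of \cite{So}. That may be of some value: in Section 4.3.3 of the arXiv version of \cite{So}, a linear order $I$ is produced by applying a lemma to orders $Q(T_i,I)$ that already depend on $I$.

\subsection{Two strengthenings that fail}

One would like to drop (S2) from Theorem~\ref{T:main}, and to extend the theorem to sets with the Baire property in the Ellentuck topology. That topology is generated by the sets
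\[
\{\sigma\in{\mathcal S}_0(T)\mid \sigma\circ\rho=\sigma,\ \sigma(t)=\rho(t)\text{ for }|t|\leq\ell_n(\rho)\},\qquad \rho\in{\mathcal S}_0(T),\ n\geq0.
\]

\begin{proposition}
Let $T=2^{<\omega}$.
\begin{enumerate}
\item[(i)] For each $b$, the retractions with infinitely many levels satisfying {\rm (S1)} have a continuous $b$-coloring that takes all colors on each set $\{\sigma\mid\sigma\circ\rho=\sigma\}$.
\item[(ii)] Some Ellentuck clopen subset of ${\mathcal S}_0(T)$ splits each set $\{\sigma\mid\sigma\circ\rho=\sigma\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts, we define $\sigma$ on $R_\rho$ and extend it by $\sigma=\sigma\circ\rho$.

(i) Color $\sigma$ by the number, modulo $b$, of $t\in T(\ell_2(\sigma))$ with $\sigma(t)\neq o$. Given $\rho$, fix a strong subtree $R\subseteq R_\rho$ on the levels $\ell_0(\rho),\ell_1(\rho),\ell_m(\rho),\ell_{m+1}(\rho),\dots$, with $m$ large. A retraction onto $R$ may send each of the $2^m-4$ nodes of $R_\rho(m)\setminus R$ either to $o$ or into $R_\rho(1)$. Changing one such choice changes the count by one.

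(ii) Let $\nu(\sigma)$ be the restriction of $\sigma$ to the nodes that do not lie above a node of $R_\sigma(2)$. If $u$ is such a node for $\rho$, then $|\rho(u)|<\ell_2(\rho)$. So $\nu$ is constant on each generating set with $n=2$, and every set $\nu^{-1}(B)$ is clopen. Given $\rho$, fix a strong subtree $R\subseteq R_\rho$ on the levels $\ell_0(\rho),\ell_1(\rho),\ell_3(\rho),\ell_5(\rho),\dots$. Infinitely many nodes of $\bigcup_{i\geq2}R_\rho(2i)$ do not lie above a node of $R\cap R_\rho(3)$, and each may be sent to $o$ or into $R_\rho(1)$. So $\nu$ takes continuum many values on $\{\sigma\mid\sigma\circ\rho=\sigma\}$. There are continuum many $\rho$, so a transfinite recursion produces $B$ splitting all these sets of values.
\end{proof}

\section{The tools: Ramsey spaces and a pigeonhole lemma}\label{S:tools}

\subsection{The abstract Ellentuck theorem}

Let $({\mathcal R},\leq)$ be a quasi-order with approximation maps $r_n$, $n\geq0$. An approximation $r_m(\rho)$ is an {\em initial segment} of $r_n(\rho)$ if $m\leq n$. Let $\fin$ be a quasi-order on the approximations. Put
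\[
[a,\rho]=\{\sigma\leq\rho\mid r_m(\sigma)=a\text{ for some }m\},\qquad [n,\rho]=[r_n(\rho),\rho].
\]
The {\em depth} of $a$ in $\rho$ is the least $n$ with $a\fin r_n(\rho)$, if there is one. The axioms are as follows.
\begin{enumerate}
\item[{\bf (A1)}] $r_0(\rho)=\emptyset$; the sequence $(r_n(\rho))_n$ determines $\rho$; and $r_n(\rho)=r_m(\sigma)$ implies $n=m$ and $r_i(\rho)=r_i(\sigma)$ for $i<n$.
\item[{\bf (A2)}] Each approximation has finitely many $\fin$-predecessors; $\sigma\leq\rho$ if and only if each $r_n(\sigma)$ is $\fin$ some $r_m(\rho)$; and if $a\fin a'$, then each initial segment of $a$ is $\fin$ an initial segment of $a'$.
\item[{\bf (A3)}] Let $a$ have depth $n$ in $\rho$. Then $[a,\rho']\neq\emptyset$ for all $\rho'\in[n,\rho]$. If $\sigma\leq\rho$ and $[a,\sigma]\neq\emptyset$, then $[a,\rho']\subseteq[a,\sigma]$ for some $\rho'\in[n,\rho]$.
\item[{\bf (A4)}] If an $m$-th approximation $a$ has depth $n$ in $\rho$, then for each $2$-coloring of the approximations, there is $\rho'\in[n,\rho]$ with $r_{m+1}[a,\rho']$ monochromatic.
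\end{enumerate}
View $\mathcal R$ as a subspace of the countable power of the discrete set of approximations. The following is a part of the abstract Ellentuck theorem \cite[Section 5.1]{To}.

\begin{theorem}\label{T:ell}
Assume that $\mathcal R$ is closed and satisfies {\rm (A1)--(A4)}. For each Souslin measurable coloring of a non-empty set $[a,\rho]$, there is $\rho'\in[a,\rho]$ with $[a,\rho']$ monochromatic.
\end{theorem}

\subsection{Lines with prescribed stems}

Let $B,\Lambda_0,\Lambda_1,\dots$ be finite non-empty sets, and let $e_i\colon B\to\Lambda_i$. A {\em word} of length $N$ is an element of $\prod_{i<N}\Lambda_i$. A set of words is {\em dense} if it contains an extension of every word. A {\em line} of length $N$ is an element $p$ of $\prod_{i<N}(\Lambda_i\cup\{v\})$ in which the variable $v$ occurs. Its {\em stem} is the word preceding the first $v$. For $\lambda\in B$, the word $p[\lambda]$ results from replacing $v$ with $e_i(\lambda)$ at each position $i$ where it occurs.

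The proof below is the color focusing argument for the Hales--Jewett theorem \cite{HJ}. The additional point is that the stem can be placed in a dense set chosen according to the color.

\begin{lemma}\label{L:HJ}
Let $C$ be a finite non-empty set, and let $E_j$, $j\in C$, be dense sets of words. There is $N$ such that for each coloring $c$ of the words of length $N$ by $C$, there are $j\in C$ and a line $p$ with stem in $E_j$ such that $c(p[\lambda])=j$ for all $\lambda\in B$.
\end{lemma}

\begin{proof}
Call such a line {\em good}. We argue by induction on $|B|$, for all choices of the remaining data. If $B=\{\lambda\}$, build a word $y$ that has, for each $j$, an initial segment $x_j\in E_j$ followed by $e_{|x_j|}(\lambda)$. Let $N=|y|$. Given $c$, replace with $v$ the letter following $x_{c(y)}$.

Let $B=B'\cup\{\lambda_0\}$, with $\lambda_0\notin B'\neq\emptyset$. We show by induction on $s$ that there is $N$ such that each coloring $c$ either has a good line or has the following property.
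\begin{enumerate}
\item[$(*_s)$] There are a word $f$, a set $J\subseteq C$ of size $s$, and lines $p_j$, $j\in J$, such that $p_j$ has stem in $E_j$, $p_j[\lambda_0]=f$, and $c(p_j[\lambda])=j$ for $\lambda\in B'$.
\end{enumerate}
The case $s=|C|+1$ proves the lemma, and the case $s=0$ is trivial.

Let $N_1$ work for $s$. For each coloring $\gamma$ of the words of length $N_1$ by $C$, fix a word $f_\gamma$ of length $N_1$, witnessing $(*_s)$ if $\gamma$ has this property. The set
\[
E'_\gamma=\{x\mid f_\gamma x\in E_{\gamma(f_\gamma)}\}
\]
is dense among words over $\Lambda_{N_1},\Lambda_{N_1+1},\dots$. The lemma for $B'$, with the $\gamma$'s as colors, yields $N_2$. Given a coloring $c$ of the words of length $N_1+N_2$, we obtain $\gamma$ and a line $q$ with stem in $E'_\gamma$ such that $c(y\,q[\lambda])=\gamma(y)$ for all $y$ of length $N_1$ and all $\lambda\in B'$.

If $p$ is good for $\gamma$, then $p\,q[\lambda]$, for any fixed $\lambda\in B'$, is good for $c$. Otherwise, $\gamma$ satisfies $(*_s)$ with $f_\gamma$ and some lines $p_j$, $j\in J$, and $\gamma(f_\gamma)\notin J$. Then the lines $p_jq$ and $f_\gamma q$ witness $(*_{s+1})$ for $c$, with the word $f_\gamma\,q[\lambda_0]$.
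\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

Sections~\ref{Su:fan}--\ref{Su:ind} lead to a pigeonhole principle, Proposition~\ref{P:php}. In Section~\ref{Su:sat}, we use it to build a Ramsey space of retractions with larger ranges. In Section~\ref{Su:pass}, we return to strong retractions.

\subsection{States and fans}\label{Su:fan}

A {\em graded forest} is a disjoint union $F=\bigcup_{n\geq0}F(n)$ of finite non-empty sets with a parent relation, where a parent of a node of $F(n+1)$ lies in $F(n)$, and nodes of $F(0)$ have no parents. Each node has at most one parent and at least one child. Note that new components may begin on any level. We write $\sqsubseteq$ for the reflexive ancestor relation and $F[n,N)$ for $\bigcup_{n\leq i<N}F(i)$. A {\em branch} is a $\sqsubseteq$-increasing sequence ${\bf b}$ with ${\bf b}(n)\in F(n)$ for all $n$.

Fix a finite alphabet $A$ with a distinguished letter $0$. For $n\leq N$, let $X_n^N$ be the finite set of {\em states} $(x,\alpha)$, where
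\[
x\colon F[n,N)\to A,\qquad \alpha\colon F(n)\to F(N),\qquad s\sqsubseteq\alpha(s)\text{ for all }s.
\]
We call $x$ the {\em word} and $\alpha$ the {\em map} of the state. Put $X_n=\bigcup_{N\geq n}X_n^N$. States in $X_n^N$ and $X_N$ are multiplied by the associative rule
\[
(x,\alpha)(y,\gamma)=(x\cup y,\gamma\circ\alpha).
\]
For $\xi\in X_n^N$ and $E\subseteq X_n$, let $\xi^{-1}E=\{\eta\in X_N\mid\xi\eta\in E\}$. The set $E$ is {\em dense} if $\xi^{-1}E\neq\emptyset$ for all $\xi\in X_n$. In that case each $\xi^{-1}E$ is dense.

Take a variable $v_s$ for each node $s$. A {\em fan from $n$ to $N$} is a triple $\Phi=(\pi,w,\beta)$ as follows.
\begin{enumerate}
\item[---] The {\em stem} $\pi=(x,\tau)$ belongs to $X_n^\ell$, for some $n\leq\ell<N$. The children of the nodes $\tau(s)$, $s\in F(n)$, are the {\em directions} of $\Phi$.
\item[---] $w\colon F[\ell,N)\to A\cup\{v_s\mid s\in F(n)\}$ satisfies $w(\tau(s))=v_s$, equals $0$ on the rest of $F(\ell)$, and takes the value $v_s$ only above $\tau(s)$.
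\item[---] $\beta$ assigns to each direction $d$ a node $\beta(d)\in F(N)$ with $d\sqsubseteq\beta(d)$.
\end{enumerate}
For $\lambda\colon F(n)\to A$, let $w[\lambda]$ result from replacing each $v_s$ with $\lambda(s)$. If $\delta$ selects a child $\delta(s)$ of $\tau(s)$ for each $s\in F(n)$, put
\[
\Phi(\lambda,\delta)=(x\cup w[\lambda],\ \beta\circ\delta)\in X_n^N.
\]
Let $[\Phi]$ be the set of all these states. Each of them has the form $\pi\eta$.

For $\zeta=(z,\gamma)\in X_N$, the fan $\Phi\zeta=(\pi,w\cup z,\gamma\circ\beta)$ satisfies $[\Phi\zeta]=[\Phi]\zeta$. For $\xi=(y,\alpha)\in X_i^n$, let $\xi\Phi$ be the fan from $i$ to $N$ with stem $\xi\pi$ obtained by renaming $v_{\alpha(s)}$ as $v_s$, replacing all other variables with $0$, and restricting $\beta$. Then $[\xi\Phi]\subseteq\xi[\Phi]$. Finally, for $D\subseteq X_n$, put
\[
\Phi^{-1}D=\{\zeta\in X_N\mid[\Phi]\zeta\subseteq D\}.
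\]

\subsection{Large sets and palettes}

A set $D\subseteq X_n$ is {\em thick} if for each $N\geq n$, there is $\zeta\in X_N$ with $X_n^N\zeta\subseteq D$. It is {\em large} if, for some $n_1\geq n$, the set
\[
D^{(n_1)}=\bigcup_{\xi\in X_n^{n_1}}\xi^{-1}D\subseteq X_{n_1}
\]
is thick. Thick sets are large, and large sets are non-empty. This is the usual notion of piecewise syndeticity adapted to states. Our use of such sets is modeled on the combinatorial proofs of the infinite Hales--Jewett theorem; see \cite{CS}, \cite{Ka}.

\begin{lemma}\label{L:reg}
If $D_0\cup D_1$ is large, then $D_0$ or $D_1$ is large.
\end{lemma}

\begin{proof}
Let $H=(D_0\cup D_1)^{(n_1)}$ be thick, and assume $D_1$ is not large. There is $n_2\geq n_1$ such that each $\zeta\in X_{n_2}$ admits $\eta\in X_{n_1}^{n_2}$ with $\eta\zeta\notin D_1^{(n_1)}$. Given $N\geq n_2$, pick $\zeta\in X_N$ with $X_{n_1}^N\zeta\subseteq H$. For each $\vartheta\in X_{n_2}^N$, there is $\eta$ with $\eta\vartheta\zeta\in H\setminus D_1^{(n_1)}\subseteq D_0^{(n_1)}$, so $\vartheta\zeta\in D_0^{(n_2)}$. Thus $D_0^{(n_2)}$ is thick.
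\end{proof}

Now let $F$ be {\em labeled}: each node has a positive integer label, and children inherit the label of their parent. A {\em palette of order $m$ over $n$} is a finite family $P=(I_i,C_i)_{i\in{\mathcal I}}$, where $C_i$ is a finite non-empty set, and $I_i\subseteq F(n)$ consists of nodes with distinct labels, all at most $m$. Put $C(P)=\prod_iC_i$. A {\em $P$-coloring} of a subset of $X_n$ is a function into $C(P)$ whose $i$-th coordinate at $(x,\alpha)$ depends only on $x$ and $\alpha\res I_i$.

A set $D\subseteq X_n$ has {\em order $m$} if it is a union of classes of a $P$-coloring of $X_n$, for some palette $P$ of order $m$. Such sets are closed under finite intersections. They are also closed under $D\mapsto\xi^{-1}D$, because the map of $\xi$ preserves labels. Hence they are closed under $D\mapsto\Phi^{-1}D$.

We will prove the following statement for all $m\geq0$.
\begin{enumerate}
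\item[${\bf (F}_m{\bf )}$] Let $F$ be a labeled graded forest, $P$ a palette of order $m$ over $n$, and $E_j\subseteq X_n$, $j\in C(P)$, dense sets. There is $N$ such that for each $P$-coloring $c$ of $X_n^N$, there are $j$ and a fan $\Phi$ from $n$ to $N$ with stem in $E_j$ such that $c$ equals $j$ on $[\Phi]$.
\end{enumerate}

\begin{lemma}\label{L:step}
Assume $({\rm F}_m)$. If $D\subseteq X_n$ is large of order $m$ and $E\subseteq X_n$ is dense, then there is a fan $\Phi$ with stem in $E$ such that $\Phi^{-1}D$ is large.
\end{lemma}

\begin{proof}
Write $D=c^{-1}(C')$, where $c$ is a $P$-coloring and $P$ has order $m$. Let $D^{(n_1)}$ be thick. For $N\geq n_1$ and $\zeta\in X_N$, the function
\[
c_\zeta(\eta)=\bigl(c(\xi\eta\zeta)\bigr)_{\xi\in X_n^{n_1}},\qquad\eta\in X_{n_1}^N,
\]
is a $P'$-coloring, for a palette $P'$ of order $m$ over $n_1$ that depends on neither $N$ nor $\zeta$. For $j=(j_\xi)_\xi\in C(P')$, choose $\xi(j)\in X_n^{n_1}$, with $j_{\xi(j)}\in C'$ if this is possible. Let $N$ be given by $({\rm F}_m)$ for $P'$ and the dense sets $\xi(j)^{-1}E$.

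The set $H=\{\zeta\in X_N\mid X_{n_1}^N\zeta\subseteq D^{(n_1)}\}$ is thick. Let $\zeta\in H$. There are $j$ and a fan $\Psi$ with stem in $\xi(j)^{-1}E$ such that $c_\zeta$ equals $j$ on $[\Psi]$. As $\zeta\in H$, some $j_\xi$ is in $C'$, so $\xi(j)[\Psi]\zeta\subseteq D$. Thus $\Phi=\xi(j)\Psi$ has stem in $E$, and $\zeta\in\Phi^{-1}D$. So $H$ is covered by finitely many sets $\Phi^{-1}D$ of the required form, and Lemma~\ref{L:reg} applies.
\end{proof}

\subsection{The induction}\label{Su:ind}

We add one label at a time and diagonalize along a branch, in the spirit of inductive proofs of the Halpern--L\"auchli theorem such as \cite{AFK}. That theorem itself is not used.

\begin{proposition}\label{P:F}
Statement $({\rm F}_m)$ holds for all $m$.
\end{proposition}

\begin{proof}
After discarding the levels below $n$, we may assume $n=0$.

Let $m=0$, so that colors depend only on words. Regard a function $x\colon F[0,\ell)\to A$ as a word over the alphabets $\Lambda_i=A^{F(i)}$. There are branches ${\bf b}_s$ starting at the nodes $s\in F(0)$ such that, for each $j$, the words $x$ of any length $\ell$ with $(x,s\mapsto{\bf b}_s(\ell))\in E_j$ form a dense set. To find them, enumerate all pairs $(x,j)$. At each step, extend $x$ and the parts of the branches built so far to a common level, and then extend the resulting state into $E_j$.

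Apply Lemma~\ref{L:HJ} to these dense sets, with $B=A^{F(0)}$ and with $e_i(\lambda)$ equal to $\lambda(s)$ at ${\bf b}_s(i)$ and to $0$ elsewhere. The resulting line, together with an arbitrary $\beta$, is the required fan.

Now assume $({\rm F}_m)$, and suppose that $({\rm F}_{m+1})$ fails for $F$, $P=(I_i,C_i)_{i\in\mathcal I}$, and $(E_j)$. Putting together counterexamples for all $N$, we get a $P$-coloring $c$ of $X_0$ such that
\begin{equation}\label{E:bad}
\text{no fan $\Psi$ with stem in $E_j$ has $c$ equal to $j$ on $[\Psi]$.}
\end{equation}
Let $J$ be the set of nodes of $F(0)$ with label $m+1$. It is non-empty by $({\rm F}_m)$. Split $\mathcal I$ into sets ${\mathcal I}_s$, $s\in J$, so that $I_i\cap J\subseteq\{s\}$ for $i\in{\mathcal I}_s$. Accordingly, write $c=(c_s)_{s\in J}$ and $j=(j_s)_{s\in J}$. For a branch $\bf b$ starting at $s\in J$ and for $(x,\alpha)\in X_0^N$, put
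\[
c^{\bf b}(x,\alpha)=c_s(x,\alpha'),
\]
where $\alpha'$ is $\alpha$ with the value at $s$ changed to ${\bf b}(N)$. Note that $c^{\bf b}$ does not depend on $\alpha\res J$.

Let $\Psi$ be a fan from $0$ to $N$, and let $\emptyset\neq D\subseteq X_N$. Consider a direction $d$ of $\Psi$ with label $m+1$, lying above $s\in J$. We say that $(\Psi,D)$ {\em $j$-settles} $d$ if there is a branch $\bf b$ through $d$ such that $c^{\bf b}$ equals $j_s$ on $[\Psi]D$. We claim that
\begin{equation}\label{E:uns}
\text{if $\Psi$ has stem in $E_j$, then some such $d$ is not $j$-settled.}
\end{equation}
Otherwise, pick $\zeta\in D$. In the fan $\Psi\zeta$, move each $\beta(d)$ with label $m+1$ onto a branch witnessing that $d$ is settled. The new fan contradicts \eqref{E:bad}.

\smallskip
{\em Construction of a smaller forest.}
We recursively choose numbers $N_k$, large sets $D_k\subseteq X_{N_k}$ of order $m$, sets $G(k)\subseteq F(N_k)$, and fans $\Phi_k=((x_k,\tau_k),w_k,\beta_k)$ from $N_k$ to $N_{k+1}$ with
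\[
[\Phi_k]D_{k+1}\subseteq D_k.
\]
We start with $N_0=0$, $D_0=X_0$, and $G(0)=F(0)$. With the order and the labels inherited from $F$, the sets $G(k)$ will be the levels of a labeled graded forest $G$. We denote its sets of states by $Y_0^k$ and $Y_0$. For $(y,\alpha)\in Y_0^k$, put
\[
\iota(y,\alpha)=\Bigl(\bigcup_{i<k}(x_i\cup w_i[\lambda_i]),\ \alpha\Bigr)\in X_0^{N_k},
\]
where $\lambda_i$ equals $y$ on $G(i)$ and $0$ on the rest of $F(N_i)$.

At stage $k$, we first choose $\eta_k\in Y_0^k$ and $j^k\in C(P)$, in such a way that in the end each set
\[
E'_j=\{\eta_k\mid j^k=j\}
\]
is dense in $Y_0$. For this, add the finitely many pairs $(\eta,j)$ with $\eta\in Y_0^k$ to a queue. Then remove the oldest pair $(\eta,j)$, let $j^k=j$, and extend $\eta$ to $\eta_k$.

Put $\xi_k=\iota(\eta_k)$. By Lemma~\ref{L:step}, there is a fan $\Phi$ with stem in $\xi_k^{-1}E_{j^k}$ such that $\Phi^{-1}D_k$ is large. Let $(x_k,\tau_k)$ be its stem. A {\em $k$-candidate} is a pair $(\Phi,D)$, where $\Phi$ is a fan with this stem, $D$ is large of order $m$, and $[\Phi]D\subseteq D_k$. Candidates exist. Choose a candidate $(\Phi_k,D_{k+1})$ for which $(\xi_k\Phi_k,D_{k+1})$ $j^k$-settles as many directions as possible. By \eqref{E:uns}, there is a direction $d_k$ of $\xi_k\Phi_k$ with label $m+1$ that it does not $j^k$-settle.

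We now specify the children in $G$ of $u\in G(k)$. If the label of $u$ is not $m+1$, they are all the nodes $\beta_k(d)$, where $d$ is a child of $\tau_k(u)$. If the label is $m+1$, we take just one of these nodes, and we take $\beta_k(d_k)$ if $d_k$ is a child of $\tau_k(u)$. This defines $G(k+1)$ and completes stage $k$.

Above each $s\in J$, the forest $G$ is a chain, which determines a branch ${\bf b}_s$ of $F$. By construction, each $d_k$ lies on one of these branches.

\smallskip
{\em Application of the inductive hypothesis.}
The palette $P'=(I_i\setminus J,C_i)_{i\in\mathcal I}$ has order $m$, and $c^*=(c^{{\bf b}_s})_{s\in J}$ is a $P'$-coloring of $X_0$. Let $L$ be given by $({\rm F}_m)$ for $G$, $P'$, and $(E'_j)$. For each $\zeta\in D_L$, the function $\eta\mapsto c^*(\iota(\eta)\zeta)$ is a $P'$-coloring of $Y_0^L$. So it equals $j^k$ on some fan in $G$ with stem $\eta_k$, for some $k<L$. There are finitely many such fans. By Lemma~\ref{L:reg}, there are $k<L$ and a fan $\Psi=(\eta_k,w,\beta)$ in $G$ from $0$ to $L$ such that
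\[
D=\{\zeta\in D_L\mid c^*(\iota(\eta)\zeta)=j^k\text{ for all }\eta\in[\Psi]\}
\]
is large. This set has order $m$. Let $\alpha$ be the map of $\eta_k$.

We use $\Psi$ to prolong $\Phi_k$ to a fan $\Phi$ from $N_k$ to $N_L$ with the same stem. Continue $w_k$ by the words $x_i\cup w_i$, $k<i<L$, replacing the variable $v_u$ of $w_i$ with
\[
\begin{cases}
w(u),&\text{if $u\in G(i)$ and $w(u)\in A$;}\\
v_{\alpha(s)},&\text{if $u\in G(i)$ and $w(u)=v_s$;}\\
0,&\text{if $u\notin G(i)$.}
\end{cases}
\]
In the second case $u$ lies above $\tau_k(\alpha(s))$, so the variables occur only where they are allowed. Next, the paths in $G$ leading from the directions $d$ of $\Psi$ to the nodes $\beta(d)$ are pairwise disjoint. So we can choose selections $\delta_i$ for the fans $\Phi_i$, $k<i<L$, such that
\[
\gamma=(\beta_{L-1}\circ\delta_{L-1})\circ\dots\circ(\beta_{k+1}\circ\delta_{k+1})\colon F(N_{k+1})\to F(N_L)
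\]
extends $\beta$. Let $\gamma\circ\beta_k$ be the last component of $\Phi$. For all $\lambda$ and $\delta$, we have
\[
\Phi(\lambda,\delta)\in\Phi_k(\lambda,\delta)[\Phi_{k+1}]\cdots[\Phi_{L-1}].
\]
Since $[\Phi_{k+1}]\cdots[\Phi_{L-1}]D\subseteq D_{k+1}$, it follows that
\[
[\Phi]D\subseteq D_k\quad\text{and}\quad[\xi_k\Phi]D\subseteq[\xi_k\Phi_k]D_{k+1}.
\]
Thus $(\Phi,D)$ is a $k$-candidate, and $(\xi_k\Phi,D)$ $j^k$-settles every direction that is $j^k$-settled by $(\xi_k\Phi_k,D_{k+1})$.

Finally, each state in $[\xi_k\Phi]$ agrees with some $\iota(\eta)$, $\eta\in[\Psi]$, except for the values of its map on $J$. For the words, this holds because $w$ is $0$ on $G(k)\setminus\alpha[G(0)]$. For the maps, it holds because $\gamma$ extends $\beta$ and $G$ retains all directions with labels other than $m+1$. As $c^*$ ignores the values on $J$, it equals $j^k$ on $[\xi_k\Phi]D$. The direction $d_k$ lies on some ${\bf b}_s$, so it is $j^k$-settled by $(\xi_k\Phi,D)$. This contradicts the maximality of $(\Phi_k,D_{k+1})$.
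\end{proof}

\begin{proposition}\label{P:php}
Let $F$ be a graded forest. For each coloring of $X_0$, there are $0=N_0<N_1<\cdots$ and fans $\Phi_i$ from $N_i$ to $N_{i+1}$, with stems $\pi_i$, such that
\[
\bigcup_{k\geq0}[\Phi_0]\cdots[\Phi_{k-1}]\pi_k
\]
is monochromatic.
\end{proposition}

\begin{proof}
Let $m=|F(0)|$, and label $F$ so that the nodes of $F(0)$ get the labels $1,\dots,m$. Then every subset of $X_0$ has order $m$. By Lemma~\ref{L:reg}, some color class $D_0$ is large. Given a large $D_i\subseteq X_{N_i}$ of order $m$, the set
\[
E=D_i\cup\{\xi\in X_{N_i}\mid\xi^{-1}D_i=\emptyset\}
\]
is dense. By Proposition~\ref{P:F} and Lemma~\ref{L:step}, there is a fan $\Phi_i$ with stem $\pi_i\in E$ such that $D_{i+1}=\Phi_i^{-1}D_i$ is large. As $D_{i+1}\neq\emptyset$, we have $\pi_i^{-1}D_i\neq\emptyset$, so $\pi_i\in D_i$. Therefore $[\Phi_0]\cdots[\Phi_{k-1}]\pi_k\subseteq D_0$ for all $k$.
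\end{proof}

\subsection{A Ramsey space of saturated retractions}\label{Su:sat}

Fix a tree $T$ without leaves. Strong retractions do not satisfy the Ellentuck theorem, so we enlarge their ranges in order to secure (A3). For other spaces of trees in which this axiom is an issue, see \cite{TU}.

A retraction $\rho$ with infinitely many levels is {\em saturated} if it satisfies (S2) and
\begin{enumerate}
\item[(S1$'$)] for all $n$, each node of $T(\ell_n(\rho)+1)$ lies below exactly one node of $R_\rho(n+1)$.
\end{enumerate}
Let $\mathcal R$ be the set of saturated retractions. It contains the identity. Write $\sigma\leq\rho$ if $\sigma\circ\rho=\sigma$ and the following condition holds.
\begin{enumerate}
\item[$(\dagger)$] If $u\sqsubseteq t\in R_\sigma$, $|u|$ is a level of $\rho$, and no level of $\sigma$ lies in $[\,|u|,|t|\,)$, then $u\in R_\rho$.
\end{enumerate}
This relation is reflexive. To see that it is transitive, let $\kappa\leq\sigma\leq\rho$, and let $u,t$ be as in $(\dagger)$ for $\kappa$ and $\rho$. The predecessor $t'$ of $t$ on the first level of $\sigma$ that is at least $|u|$ belongs to $R_\sigma$, since $\kappa\leq\sigma$. Now apply $(\dagger)$ for $\sigma\leq\rho$ to $u$ and $t'$.

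Let $r_0(\rho)=\emptyset$, and let $r_{n+1}(\rho)$ be the restriction of $\rho$ to $\{t\mid|t|\leq\ell_n(\rho)\}$. Write $a\fin a'$ if $a$ and $a'$ have the same domain, $a\circ a'=a$, and $(\dagger)$ holds for $a$ and $a'$. The topology given by these approximations is that of pointwise convergence.

\begin{proposition}\label{P:space}
The space $\mathcal R$ is closed and satisfies {\rm (A1)--(A4)}.
\end{proposition}

\begin{proof}
Closedness, (A1), and (A2) follow directly from the definitions, as the levels of $\sigma\leq\rho$ are levels of $\rho$. Axioms (A3) and (A4) are trivial for $a=\emptyset$. So let $a\neq\emptyset$ have depth $n$ in $\rho$, and let $\ell=\ell_{n-1}(\rho)$ be its top level.

(A3) Given $\rho'\in[n,\rho]$, send $t$ to $a(\rho'(t))$ if $|\rho'(t)|\leq\ell$, and to $\rho'(t)$ otherwise. This retraction extends $a$, and above level $\ell$ it has the same range as $\rho'$. It belongs to $[a,\rho']$.

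Next, let $\sigma\leq\rho$ and $[a,\sigma]\neq\emptyset$. Then $\ell$ is a level of $\sigma$, and $a$ is $\fin$ an approximation of $\sigma$. Put
\[
\rho'(t)=\begin{cases}\rho(t),&\text{if }|\rho(t)|\leq\ell;\\ \sigma(t),&\text{otherwise.}\end{cases}
\]
This is a retraction with $\rho'\circ\rho=\rho'$. Its range agrees with $R_\rho$ up to level $\ell$ and with $R_\sigma$ above that level. Conditions (S1$'$), (S2), and $(\dagger)$ are inherited from $\rho$ and $\sigma$, so $\rho'\in[n,\rho]$.

Let $\kappa\in[a,\rho']$. If $|\rho(t)|>\ell$, then $\kappa(t)=\kappa(\rho'(t))=\kappa(\sigma(t))$. Otherwise,
\[
\kappa(t)=a(\rho(t))=a(\sigma(\rho(t)))=\kappa(\sigma(t)).
\]
Condition $(\dagger)$ for $\kappa$ and $\sigma$ follows from the assumption on $a$ when $|t|\leq\ell$. It follows from $\kappa\leq\rho'$ when $|t|>\ell$, since then also $|u|>\ell$. So $\kappa\in[a,\sigma]$.

(A4) Let $F(i)=R_\rho(n+i)$, with $u\in F(i)$ the parent of $u'\in F(i+1)$ when $u\sqsubseteq u'$ in $T$. By (S1$'$), this is a graded forest. Let $A$ be the range of $a$, with $0=o$. For $y\in A$ and $u\in F$, let $y^u=y$ if $y\sqsubseteq u$ in $T$, and $y^u=o$ otherwise. For $\xi=(x,\alpha)\in X_0^N$, define $a_\xi(t)$, for $|t|\leq\ell_{n+N}(\rho)$, by setting $u=\rho(t)$ and
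\[
a_\xi(t)=\begin{cases}a(u),&\text{if }|u|\leq\ell;\\ x(u)^u,&\text{if }u\in F[0,N);\\ u,&\text{if }u\in\alpha[F(0)];\\ o,&\text{if }u\in F(N)\setminus\alpha[F(0)].\end{cases}
\]
Then $a_\xi$ is an approximation extending $a$ by one step. Give $\xi$ the color of $a_\xi$. Let the fans $\Phi_i=(\pi_i,w_i,\beta_i)$ be provided by Proposition~\ref{P:php}, with $\pi_i=(x_i,\tau_i)\in X_{N_i}^{m_i}$.

For each $d\in F(m_i+1)$, choose $d^*\in F(N_{i+1})$ lying above $d$ in $F$, with $d^*=\beta_i(d)$ if $d$ is a direction of $\Phi_i$. Put
\[
Q_0=\tau_0[F(0)],\qquad Q_{i+1}=\{\tau_{i+1}(d^*)\mid d\in F(m_i+1)\}.
\]
Define $\rho'$ as follows. Let $u=\rho(t)$. If $|u|\leq\ell$, put $\rho'(t)=u$. If $u\in F[N_i,N_{i+1})$, let $y=(x_i\cup w_i)(u)$ and put
\[
\rho'(t)=\begin{cases}y^u,&\text{if }y\in A;\\ \tau_i(s),&\text{if }y=v_s\text{ and }\tau_i(s)\in Q_i;\\ o,&\text{if }y=v_s\text{ and }\tau_i(s)\notin Q_i.\end{cases}
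\]
This is a retraction with $\rho'\circ\rho=\rho'$, $r_n(\rho')=r_n(\rho)$, and $R_{\rho'}(n+i)=Q_i$. It satisfies (S1$'$) and $(\dagger)$ by the choice of the sets $Q_i$. It satisfies (S2) because $\rho$ does and $w_i$ is $0$ on $F(m_i)\setminus\tau_i[F(N_i)]$. So $\rho'\in[n,\rho]$.

Let $a'$ be the approximation following $a$ of some member of $[a,\rho']$. The nodes on the top level of its range lie in some $Q_k$. By $(\dagger)$, each of them has predecessors in all of $Q_0,\dots,Q_{k-1}$. So it is reached from a node of $F(0)$ by applying $\tau_0$, passing to a child, applying $\beta_0$, then $\tau_1$, and so on, ending with $\tau_k$. By (S1$'$), exactly one of these paths starts at each node of $F(0)$. The paths are disjoint, so there are selections $\delta_i$, $i<k$, that follow all of them.

For $i<k$ and $s\in F(N_i)$, let $\lambda_i(s)=a'(\tau_i(s))\in A$ if $\tau_i(s)\in Q_i$, and $\lambda_i(s)=o$ otherwise. In both cases $\lambda_i(s)\sqsubseteq\tau_i(s)$ in $T$. From $a'\circ\rho'=a'$ and from (S2) on the top level, we get
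\[
a'=a_\xi,\qquad\text{where }\ \xi=\Phi_0(\lambda_0,\delta_0)\cdots\Phi_{k-1}(\lambda_{k-1},\delta_{k-1})\,\pi_k.
\]
Hence all such $a'$ have the same color.
\end{proof}

\subsection{Passage from saturated retractions to strong retractions}\label{Su:pass}

The {\em core} of $\rho\in\mathcal R$ is the set of $t\in R_\rho$ all of whose predecessors on the levels of $\rho$ belong to $R_\rho$. By (S1$'$), it is a strong subtree with the same levels as $\rho$. Let $\bar\rho(t)=\rho(t)$ if $\rho(t)$ is in the core, and $\bar\rho(t)=o$ otherwise. Then $\bar\rho$ is a strong retraction, $\bar\rho\circ\rho=\bar\rho$, and the map $\rho\mapsto\bar\rho$ is continuous.

\begin{lemma}\label{L:lift}
Let $\rho\in\mathcal R$, and let $\sigma\in{\mathcal S}_n(T)$ satisfy $\sigma\circ\bar\rho=\sigma$. There is $\kappa\leq\rho$ in $\mathcal R$ with $\bar\kappa=\sigma$ and $r_{n+1}(\kappa)=r_{n+1}({\rm id})$.
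\end{lemma}

\begin{proof}
Let $m_i=\ell_i(\sigma)$. For $s\in T(m_i+1)$, choose $s^*\in T(m_{i+1})$ above $s$ so that all predecessors of $s^*$ on the levels of $\rho$ in $(m_i,m_{i+1}]$ belong to $R_\rho$. This is possible by (S1$'$). If $s^-\in R_\sigma$, take for $s^*$ the node of $R_\sigma(i+1)$ above $s$; it qualifies since it lies in the core of $\rho$. Let $R$ consist of $o$ and all the nodes $s^*$. Then $R_\sigma\subseteq R\subseteq R_\rho$. Put
\[
\kappa(t)=\begin{cases}\rho(t),&\text{if }\rho(t)\in R;\\ \sigma(t),&\text{otherwise.}\end{cases}
\]
Since $\sigma\circ\rho=\sigma$, this is a retraction onto $R$ with $\kappa\circ\rho=\kappa$. Conditions (S1$'$) and $(\dagger)$ hold by the choice of $R$, and (S2) follows from (S2) for $\rho$ and $\sigma$. So $\kappa\leq\rho$. Also, $\kappa$ is the identity on the levels up to $n$, as $R_\sigma\subseteq R$.

By induction on the levels, the core of $\kappa$ is $R_\sigma$. If $\rho(t)\in R\setminus R_\sigma$, then $\bar\kappa(t)=o$, and $\sigma(t)=\sigma(\rho(t))=o$ by (S2). In all other cases $\kappa(t)=\sigma(t)\in R_\sigma$. Thus $\bar\kappa=\sigma$.
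\end{proof}

To prove Theorem~\ref{T:main}, let $c$ be a Souslin measurable coloring of ${\mathcal S}_n(T)$, and let $a=r_{n+1}({\rm id})$. The coloring $\rho\mapsto c(\bar\rho)$ of $[a,{\rm id}]$ is Souslin measurable. By Proposition~\ref{P:space} and Theorem~\ref{T:ell}, it is constant on $[a,\rho]$ for some $\rho\in[a,{\rm id}]$. By Lemma~\ref{L:lift}, the retraction $\bar\rho\in{\mathcal S}_n(T)$ is as required.

\section{The proof of Theorem~\ref{T:all}}\label{S:all}

List $K$ as $t_0\prec t_1\prec\cdots$.

\subsection{Rigid surjections of a fixed type}

We adapt the method of envelopes \cite[Chapter 6]{To}. Call $q\in\RS(K,K)$ {\em strong} if $e_q\circ q$ is a strong retraction. Each strong retraction of $K$ comes from a unique strong $q$, which depends on it continuously. Strong rigid surjections are closed under composition. So Theorem~\ref{T:main} has the following consequence: for each Souslin measurable coloring of the strong rigid surjections, there is a strong $q_0$ such that $\{q\circ q_0\mid q\text{ strong}\}$ is monochromatic.

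Fix a type $\theta$, and list $S$ as $s_0,s_1,\dots$ in the linear order of $\theta$. Define embeddings $j\colon K\to K$ and $d\colon S\to K$ by
\begin{align*}
|j(t_n)|&=2n,& j(t^\frown i)&=j(t)^\frown i^\frown0\cdots0,\\
|d(s_n)|&=n,& d(s)&=d(s^-)^\frown{\rm dir}(s)^\frown0\cdots0.
\end{align*}
Let $h\colon K\to K$ and $p\colon K\to S$ be the trivial rigid surjections with injections $j$ and $d$.

\begin{lemma}\label{L:env}
For each $f\in\RS(K,S)$ of type $\theta$, there is a strong $q$ with $f\circ h=p\circ q$.
\end{lemma}

\begin{proof}
Let $e=j\circ e_f$ and $\ell_n=|e(s_n)|$. This sequence is strictly increasing. If $S$ is finite, continue it to an infinite increasing sequence using odd numbers. A node of length $\ell_n$ belongs to $j[K]$ only if it is $e(s_n)$.

For $n<|d(s)|$, the digit of $d(s)$ at position $n$ equals the digit of $e(s)$ at position $\ell_n$. Indeed, if $s_n\sqsubseteq s$, both are the direction of the immediate successor of $s_n$ below $s$; otherwise both are $0$. Moreover, if $s\wedge s'=s_m$, then $|d(s)\wedge d(s')|=m$ and $|e(s)\wedge e(s')|=\ell_m$. Hence the assignment
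\[
E(d(s)\res n)=e(s)\res\ell_n,\qquad s\in S,\ n\leq|d(s)|,
\]
is well defined, and it extends to a map $E\colon K\to K$ with $|E(t)|=\ell_{|t|}$ and $E(t)^\frown i\sqsubseteq E(t^\frown i)$. This map is an embedding onto a strong subtree, and $E\circ d=e$.

Put $q=E^{-1}$ on $E[K]$ and $q=d\circ f\circ h$ elsewhere. For $u\notin E[K]$, we have $E(q(u))=e(f(h(u)))\sqsubseteq u$. So $q$ is a rigid surjection with injection $E$. If such a $u$ has length $\ell_n$, then $u\notin j[K]$, so $q(u)=o$. Thus $q$ is strong.

Clearly $p\circ q=f\circ h$ off $E[K]$. At $E(d(s))$, both sides equal $s$. At $E(t)$ with $t\notin d[S]$, both equal $o$, since $E(t)\notin j[K]$.
\end{proof}

Given a Souslin measurable coloring $c$ of $\RS(K,S)$, take $q_0$ for the coloring $q\mapsto c(p\circ q)$, and put $g=h\circ q_0$. The lengths of $e_g(t_n)=e_{q_0}(j(t_n))$ strictly increase, so $g$ is increasing. By Lemma~\ref{L:env}, each $f\circ g$ with $f$ of type $\theta$ has the form $p\circ q\circ q_0$ with $q$ strong. This proves (i).

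\subsection{Colorings with the Baire property}

Let $S$ be finite. There are finitely many types, and increasing rigid surjections preserve them. So successive applications of (i) prove (ii) for Borel colorings. The general case reduces to this one by the next lemma, which follows an idea of Pr\"omel and Voigt \cite{PV}.

\begin{lemma}\label{L:mea}
For each meager $M\subseteq\RS(K,S)$, there is an increasing $g\in\RS(K,K)$ such that $f\circ g\notin M$ for all $f\in\RS(K,S)$.
\end{lemma}

\begin{proof}
Let $O_0\supseteq O_1\supseteq\cdots$ be dense open sets whose intersection misses $M$, and let $K_n=\{t_0,\dots,t_n\}$. We build $g$ and its injection $e$ in stages, starting with $g(o)=e(o)=o$. At the beginning of stage $n$, we have an embedding $e\colon K_n\to k^{\leq N}$, for some $N$, and a rigid surjection $g\colon k^{\leq N}\to K_n$ with injection $e$.

Treat the finitely many $f_0\in\RS(K_n,S)$ one after another. The members of $\RS(K,S)$ that extend $f_0\circ g$ form a non-empty open set, and all of them have the injection $e\circ e_{f_0}$. Choose such a member $f_1$ and $N'>N$ so that every member agreeing with $f_1$ on $k^{\leq N'}$ is in $O_n$. Extend $g$ to $k^{\leq N'}$ by
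\[
g(u)=e_{f_0}(f_1(u)),\qquad N<|u|\leq N'.
\]
Then $e(g(u))\sqsubseteq u$, and $f_0\circ g$ agrees with $f_1$ on $k^{\leq N'}$. Replace $N$ with $N'$ and proceed to the next $f_0$.

To end the stage, write $t_{n+1}=t^\frown i$ and choose $e(t_{n+1})$ of length $N+1$ above $e(t)^\frown i$. Let $g$ send this node to $t_{n+1}$ and the other nodes of length $N+1$ to $o$.

The resulting $g$ is an increasing rigid surjection. If $f\in\RS(K,S)$, then for all large $n$ we have $f\res K_n\in\RS(K_n,S)$, and so $f\circ g\in O_n$.
\end{proof}

A coloring $c$ with the Baire property agrees with a Borel coloring off a meager set $M$. Let $g_1$ be given by Lemma~\ref{L:mea} for $M$. Then $f\mapsto c(f\circ g_1)$ is Borel, so the Borel case of (ii) provides an increasing $g_2$ for it. Now $g=g_2\circ g_1$ satisfies (ii) for $c$, and Theorem~\ref{T:all} follows.

\end{document}
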